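\documentclass[10pt]{amsart}

\usepackage{amsfonts, amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{fact}{Fact}
\newtheorem{claim}{Claim}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\ot{{\mathrm{ot}}}
\def\dom{{\mathrm{dom}\,}}

\begin{document}

\title{The $G_\delta$-tightness of a countably tight compactum can be the continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the bound $t(X_\delta)\le\mathfrak c$ for compact Hausdorff spaces of countable tightness is consistently attained, for every possible value of $\mathfrak c$. This solves a problem of Dow, Juh\'asz, Soukup, Szentmikl\'ossy and Weiss, who asked whether such a space can have $t(X_\delta)>\omega_1$. When $\mathfrak c$ is regular, the space can be Fr\'echet and $\mathsf{MA}$ can hold. A Fr\'echet example is also consistent with $\mathsf{PFA}$, while $\mathsf{MM}$ rules out examples of our kind. Finally, starting from a strongly compact cardinal, we show that consistently every sequential space has $t(X_\delta)\le\mathfrak c$, which answers a question of Usuba.
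\end{abstract}

\maketitle

\section{Introduction}
The $G_\delta$-modification $X_\delta$ of a space $X$ has the same points as $X$, and its topology is generated by the $G_\delta$ subsets of $X$. We write $\overline{A}^\delta$ for the closure of $A$ in $X_\delta$. The tightness $t(X)$ is the least infinite cardinal $\kappa$ such that the closure of every set is the union of the closures of its subsets of size at most $\kappa$. We call $t(X_\delta)$ the $G_\delta$-tightness of $X$. A \emph{compactum} is a compact Hausdorff space.

Bella and Spadaro \cite{BS} asked how large $t(X_\delta)$ can be in terms of $t(X)$, both for compacta and in general. For a countably tight compactum $X$, Dow, Juh\'asz, Soukup, Szentmikl\'ossy and Weiss \cite{DJSSW} established the following.
\begin{enumerate}
\item $t(X_\delta)\le\mathfrak c$. (This was later generalized in \cite{BS2}.)
\item $t(X_\delta)\le\omega_1$ in any model obtained by adding Cohen reals to a model of $\mathsf{CH}$.
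\item $t(X_\delta)\le\omega_1$ if $X$ is a Corson compactum.
\end{enumerate}
They asked what happens to the bound (1) when $\mathfrak c$ is large, and specifically whether a countably tight compactum can consistently have $t(X_\delta)>\omega_1$ \cite[Problem 1]{DJSSW}.

The closest earlier results are due to Chen-Mertens and Szeptycki \cite{CS}. From $\Box(\kappa)$ they obtained a compactum with a Fr\'echet point of $G_\delta$-tightness $\kappa$, but the tightness of that space is controlled only at this one point. From $\mathsf{MA}(\omega_1)$ and $2^{\omega_1}=\omega_2$ they obtained a noncompact Fr\'echet space of $G_\delta$-tightness $\omega_2$. In the other direction, they proved that $\mathsf{PFA}$ bounds the $G_\delta$-tightness of Fr\'echet $\alpha_1$-spaces by $\omega_1$.

We solve the problem by showing that (1) is sharp. For every possible value of $\mathfrak c$, it is consistent that some countably tight compactum has $t(X_\delta)=\mathfrak c$ (Theorem \ref{thm:main}). No large cardinals are needed. If $\mathfrak c$ is regular, we can also have $\mathsf{MA}$ and make the space Fr\'echet (Corollary \ref{cor:ma}).

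A Fr\'echet compactum with $t(X_\delta)=\omega_2$ can even exist under $\mathsf{PFA}$, so compactness cannot take the place of $\alpha_1$ in the theorem of \cite{CS}. Our examples differ from Corson compacta only by an open metrizable set. For spaces of this form we identify the obstruction exactly: Chang's Conjecture holds if and only if they all have $t(X_\delta)\le\omega_1$ in every ccc extension. In particular, $\mathsf{MM}$ gives this bound and $\mathsf{PFA}$ does not.

The last section concerns noncompact spaces. Usuba \cite{U} constructed in $\mathsf{ZFC}$ a countably tight space with $t(X_\delta)>\mathfrak c$ and asked whether $\mathsf{ZFC}$ provides a Fr\'echet one. Assuming the consistency of a strongly compact cardinal, we show that it does not even provide a sequential one.

\section{A compact space having $G_\delta$-tightness $\mathfrak c$}

We will repeatedly use that, for $p\notin B$, we have $p\notin\overline{B}^\delta$ if and only if $B$ is covered by countably many closed sets missing $p$.

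A compactum is \emph{Corson} if it embeds into the space of countably supported points of some $\mathbb R^\Gamma$. Corson compacta are Fr\'echet. Call a compactum $X$ \emph{nearly Corson} if it has a closed Corson subspace $R$ such that $X\setminus R$ is metrizable.

\begin{fact}\label{fact:tight}
Every nearly Corson compactum is countably tight.
\end{fact}
\begin{proof}
Let $S\subseteq X$ contain the closure of each of its countable subsets. We must show that $S$ is closed. Suppose $x\in\overline S\setminus S$. The points of $X\setminus R$ have countable character, so $x\in R$. Since $R$ is Fr\'echet, $S\cap R$ is closed, and $x$ has a closed neighborhood $V$ missing $S\cap R$. Then $V\cap S$ is a countably compact subspace of the metrizable space $X\setminus R$, so it is compact. This is impossible, as $x\in\overline{V\cap S}\setminus S$.
\end{proof}

A sequence of functions from $\omega_1$ to $\omega$ is \emph{eventually different} if any two of them agree at only countably many places. A sequence $\langle t_\alpha:\alpha<\kappa\rangle$ of such functions is \emph{fiberwise almost disjoint} if $t_\alpha^{-1}(m)\cap t_\beta^{-1}(m)$ is finite for all $\alpha\ne\beta$ and $m<\omega$. The second property implies the first. As usual, $\mathfrak d$ is the least size of a dominating family in $(\omega^\omega,\le^*)$.

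\begin{theorem}\label{thm:space}
If there is a fiberwise almost disjoint sequence of length $\mathfrak d$, then there is a nearly Corson compactum $X$ with $t(X_\delta)\ge\mathfrak d$.
\end{theorem}
\begin{proof}
Let $\langle t_\alpha:\alpha<\mathfrak d\rangle$ be fiberwise almost disjoint, and let $\{f_\alpha:\alpha<\mathfrak d\}$ be dominating. Put
$$L=\omega_1\times(\omega+1)^\omega\qquad\text{and}\qquad A=\omega_1\times\omega^\omega,$$
where $\omega_1$ is discrete and $(\omega+1)^\omega$ has its compact product topology. We refer to the sets $\{j\}\times(\omega+1)^\omega$ as the \emph{levels} of $L$. For $\alpha<\mathfrak d$ and $m\le k<\omega$, define the clopen set
$$K_{\alpha,m,k}=\{(j,y)\in L: t_\alpha(j)=m\text{ and }y(k)\le f_\alpha(k)\}.$$
Let $\mathcal K$ consist of these sets together with all compact open subsets of $L$. Our space $X$ is the Stone space of the algebra of subsets of $L$ generated by $\mathcal K$.

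Below a compact open set $O$, this algebra is exactly the clopen algebra of $O$. So we may regard $L$ as a dense open subspace of $X$. The clopen subset of $X$ corresponding to a member $H$ of the algebra is $\overline H$, and $\overline H\cap L=H$. Let $R=X\setminus L$.

\begin{claim}\label{claim:corson}
$X$ is nearly Corson.
\end{claim}
The space $L$ is metrizable. Points of $R$ are ultrafilters containing no compact open subset of $L$, so they are separated by the sets $\overline{K}_{\alpha,m,k}$. If $\alpha\neq\beta$, then $K_{\alpha,m,k}\cap K_{\beta,m,k}$ meets only finitely many levels and is therefore compact. Thus for each pair $(m,k)$, a point of $R$ lies in $\overline K_{\alpha,m,k}$ for at most one $\alpha$. The characteristic functions of these sets now embed $R$ as a set of countably supported points.

\begin{claim}\label{claim:big}
No countable subfamily of $\mathcal K$ covers $A$.
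\end{claim}
Given a countable subfamily, let $T$ be the countable set of indices $\alpha$ occurring in it. Choose $j<\omega_1$ so that the level $j$ misses all the compact sets in the subfamily, and so that the values $t_\alpha(j)$, $\alpha\in T$, are pairwise distinct. Each of these two requirements excludes only countably many $j$.

For every $k$, only finitely many $\alpha\in T$ have $t_\alpha(j)\le k$. So there is $y\in\omega^\omega$ such that
$$y(k)>f_\alpha(k)\quad\text{whenever }\alpha\in T\text{ and }t_\alpha(j)\le k.$$
If $(j,y)\in K_{\alpha,m,k}$ with $\alpha\in T$, then $t_\alpha(j)=m\le k$ and $y(k)\le f_\alpha(k)$, contrary to the choice of $y$. So $(j,y)$ is not covered.

\begin{claim}\label{claim:small}
Every $B\subseteq A$ with $|B|<\mathfrak d$ is covered by a countable subfamily of $\mathcal K$.
\end{claim}
The second coordinates of the points of $B$ do not form a dominating family. Hence there is $\alpha<\mathfrak d$ such that for every $(j,y)\in B$, we have $y(k)\le f_\alpha(k)$ for infinitely many $k$. Taking such a $k$ above $m=t_\alpha(j)$, we get $(j,y)\in K_{\alpha,m,k}$. Thus $B\subseteq\bigcup_{m\le k<\omega}K_{\alpha,m,k}$.

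\medskip
By Claim \ref{claim:big}, there is a point $p\in R$ containing no member of $\mathcal K$. It is unique, because $\mathcal K$ generates the algebra. So $X\setminus\{p\}=\bigcup_{K\in\mathcal K}\overline K$, and any closed set missing $p$ is covered by finitely many of these clopen sets. Consequently, a set $B\subseteq L$ has $p\notin\overline B^\delta$ exactly when countably many members of $\mathcal K$ cover it. By Claims \ref{claim:big} and \ref{claim:small}, $p$ belongs to $\overline A^\delta$, but not to $\overline B^\delta$ for any $B\subseteq A$ of size less than $\mathfrak d$.
\end{proof}

To obtain the hypothesis of Theorem \ref{thm:space}, we start with eventually different functions and make their fibers almost disjoint by ccc forcing. This adapts Baumgartner's method of thinning almost disjoint families \cite{B} (see also \cite{W}). Fix a partition $\langle I_i:i<\omega\rangle$ of $\omega$ into infinite sets. For $t,u:\omega_1\to\omega$, say that $t$ \emph{refines} $u$ if $t(j)\in I_{u(j)}$ for all $j$. The family $\mathcal S$ in the next lemma will be needed only in Section \ref{sec:frechet}.

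\begin{lemma}\label{lem:step}
Suppose that $\langle u_\alpha:\alpha\le\beta\rangle$ is eventually different, that $\langle t_\alpha:\alpha<\beta\rangle$ is fiberwise almost disjoint, and that each $t_\alpha$ refines $u_\alpha$. Let $\mathcal S$ be a family of countable subsets of $\omega_1$ with pairwise finite intersections, and let $\mu=|\beta|+|\mathcal S|+\omega_1$.

Then there are a ccc poset of size at most $\mu$ and at most $\mu$ dense sets such that any filter meeting them yields a function $t_\beta$ with these properties:
\begin{itemize}
\item $t_\beta$ refines $u_\beta$,
\item $\langle t_\alpha:\alpha\le\beta\rangle$ is fiberwise almost disjoint,
\item $t_\beta$ is finite-to-one on every member of $\mathcal S$.
\end{itemize}
\end{lemma}
\begin{proof}
A \emph{promise} is a pair $(m,s)$ with $m<\omega$, where either $s\in\mathcal S$ (the first kind) or $s=t_\alpha^{-1}(m)$ for some $\alpha<\beta$ (the second kind). For each promise, the set
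$$E(m,s)=\{j\in s: m\in I_{u_\beta(j)}\}$$
is countable. For the first kind this is clear, and for the second kind $j\in E(m,s)$ implies $u_\alpha(j)=u_\beta(j)$.

A condition is a pair $(\sigma,F)$, where $F$ is a finite set of promises and $\sigma$ is a finite partial function on $\omega_1$ with $\sigma(j)\in I_{u_\beta(j)}$ for all $j\in\dom\sigma$. Let $(\sigma',F')\le(\sigma,F)$ if $\sigma'\supseteq\sigma$, $F'\supseteq F$, and
$$\sigma'(j)\ne m\quad\text{whenever }(m,s)\in F\text{ and }j\in s\cap(\dom\sigma'\setminus\dom\sigma).$$
It is dense to add any promise to $F$. Since each $I_i$ is infinite, it is also dense to add any $j$ to $\dom\sigma$. For a filter meeting these dense sets, let $t_\beta$ be the union of the first coordinates. Then $s\cap t_\beta^{-1}(m)$ is finite for every promise $(m,s)$, which gives the required properties.

Suppose that $\{(\sigma_\xi,F_\xi):\xi<\omega_1\}$ is an antichain. We may assume that the $F_\xi$ form a $\Delta$-system with root $F^*$, and that the domains of the $\sigma_\xi$ form a $\Delta$-system on whose root the $\sigma_\xi$ agree. We may also assume that the remaining parts $e_\xi$ of the domains have a common size $r$. As the $e_\xi$ are pairwise disjoint, we can thin out once more so that $e_\eta$ misses $E(m,s)$ whenever $(m,s)\in F^*\cup\bigcup_{\xi<\eta}F_\xi$.

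For $n<\omega\le\eta$, the pair $(\sigma_n\cup\sigma_\eta,F_n\cup F_\eta)$ is not a common extension of the $n$th and $\eta$th conditions. The only possible reason is that $e_n$ meets $s$ for some $(m,s)\in F_\eta\setminus F^*$. Write $e_n=\{e_n(i):i<r\}$ and fix a nonprincipal ultrafilter $\mathcal U$ on $\omega$. For each $\eta\ge\omega$ there are $i_\eta<r$ and $(m_\eta,s_\eta)\in F_\eta\setminus F^*$ such that $\{n:e_n(i_\eta)\in s_\eta\}\in\mathcal U$.

Take $\eta\ne\zeta$ with $i_\eta=i_\zeta$ and $m_\eta=m_\zeta$ whose promises are of the same kind. These promises are distinct, so $s_\eta\cap s_\zeta$ is finite. But it contains $e_n(i_\eta)$ for infinitely many $n$, a contradiction.
\end{proof}

We can now prove the main theorem. Under $\mathsf{GCH}$, it applies to every cardinal of uncountable cofinality.

\begin{theorem}\label{thm:main}
Assume $\mathsf{CH}$, and let $\kappa$ be an infinite cardinal with $\kappa^\omega=\kappa$. There is a cardinal-preserving forcing extension in which $\mathfrak c=\kappa$ and some compactum $X$ has $t(X)=\omega$ and $t(X_\delta)=\kappa$.
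\end{theorem}
\begin{proof}
First add an eventually different sequence $\langle u_\alpha:\alpha<\kappa\rangle$ by the usual forcing. Conditions are triples $(a,\gamma,q)$, where $a\subseteq\kappa$ is countable, $\gamma<\omega_1$, and $q:a\times\gamma\to\omega$. An extension $(a',\gamma',q')$ must have $a'\supseteq a$, $\gamma'\ge\gamma$ and $q'\supseteq q$, and must satisfy $q'(\alpha,j)\ne q'(\beta,j)$ for distinct $\alpha,\beta\in a$ and $\gamma\le j<\gamma'$. This poset is countably closed. Two conditions with the same $\gamma$ which agree on their common domain are compatible, so by $\mathsf{CH}$ and the $\Delta$-system lemma the poset is $\omega_2$-cc. It therefore preserves cofinalities and the equality $\kappa^\omega=\kappa$.

Next perform a finite support iteration of length $\kappa$, using at stage $\beta$ the poset of Lemma \ref{lem:step} with $\mathcal S=\emptyset$ to add $t_\beta$. Finally add $\kappa$ Cohen reals. The Cohen reals give $\mathfrak d\ge\kappa$, and counting names gives $\mathfrak c\le\kappa$. The sequence $\langle t_\alpha:\alpha<\kappa\rangle$ is fiberwise almost disjoint, so Theorem \ref{thm:space} and Fact \ref{fact:tight} provide a countably tight compactum with $t(X_\delta)\ge\kappa$. Equality follows from the bound (1).
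\end{proof}

\section{Fr\'echet compact spaces}\label{sec:frechet}
Under $\mathsf{MA}$ the functions $t_\alpha$ can be built by recursion, which gives us the opportunity to create convergent sequences along the way.

\begin{theorem}\label{thm:ma}
Assume that $\mathsf{MA}$ holds, that $\mathfrak c>\omega_1$, and that there is an eventually different sequence of length $\mathfrak c$. Then there is a Fr\'echet nearly Corson compactum $X$ with $t(X_\delta)=\mathfrak c$.
\end{theorem}
\begin{proof}
Under $\mathsf{MA}$, $\mathfrak c$ is regular and $\mathfrak p=\mathfrak d=\mathfrak c$. We keep the notation from the proof of Theorem \ref{thm:space} and fix the dominating family in advance. Let $\langle u_\alpha:\alpha<\mathfrak c\rangle$ be eventually different. Let $\langle(S_\beta,\varphi_\beta):\beta<\mathfrak c\rangle$ list, each cofinally often, all pairs $(S,\varphi)$ where $S\subseteq L$ is countable and $\varphi$ is a partial function from $\omega\times\omega$ to $\mathfrak c$.

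We define the $t_\beta$ recursively, together with a growing family $\mathcal S$ of countably infinite subsets of $\omega_1$ with pairwise finite intersections. At stage $\beta$, the sets $K_{\alpha,m,k}$ are known for $\alpha<\beta$. Let $\mathcal N_\beta$ consist of:
\begin{itemize}
\item the complements in $L$ of the compact open sets,
\item the sets $K_{\alpha,m,k}$ such that $\alpha<\beta$ and $\varphi_\beta(m,k)=\alpha$,
\item the complements in $L$ of all other $K_{\alpha,m,k}$ with $\alpha<\beta$.
\end{itemize}

Suppose that every finite intersection of members of $\mathcal N_\beta$ meets $S_\beta$. It then meets $S_\beta$ in an infinite set. As $|\mathcal N_\beta|<\mathfrak p$, there is an infinite $Z_\beta\subseteq S_\beta$ which is almost contained in every member of $\mathcal N_\beta$. This set meets each level in a finite set, so its projection to $\omega_1$ is infinite. If the projection has infinite intersection with some $s\in\mathcal S$, shrink $Z_\beta$ to an infinite set projecting into $s$. Otherwise, add the projection to $\mathcal S$.

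Whether or not $Z_\beta$ was defined, finish the stage by applying $\mathsf{MA}$ and Lemma \ref{lem:step} to get $t_\beta$.

Let $X$ be the space built from $\langle t_\alpha:\alpha<\mathfrak c\rangle$ in Theorem \ref{thm:space}. As before, $X$ is countably tight and $t(X_\delta)=\mathfrak c$.

\begin{claim}
$X$ is Fr\'echet.
\end{claim}
The points of $L$ have countable character and $R$ is Fr\'echet. By countable tightness, it is enough to consider a point $x\in R$ in the closure of a countable set $S\subseteq L$.

Define $\varphi(m,k)=\alpha$ when $x\in\overline K_{\alpha,m,k}$. By the proof of Claim \ref{claim:corson}, $\varphi$ is a partial function. Choose $\beta$ above its range with $(S_\beta,\varphi_\beta)=(S,\varphi)$. Every member of $\mathcal N_\beta$ belongs to the ultrafilter $x$, so $Z_\beta\subseteq S$ was defined.

For $\alpha\ge\beta$, the function $t_\alpha$ is finite-to-one on the projection of $Z_\beta$, so $Z_\beta\cap K_{\alpha,m,k}$ is finite. None of these $K_{\alpha,m,k}$ belongs to $x$. Together with the choice of $Z_\beta$, this shows that $Z_\beta$ is almost contained in each member of $\mathcal K$ that belongs to $x$, and almost disjoint from every other member. Hence $Z_\beta$ converges to $x$.
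\end{proof}

\begin{corollary}\label{cor:ma}
Assume $\mathsf{GCH}$, and let $\kappa>\omega_1$ be regular. In some cardinal-preserving extension, $\mathsf{MA}$ holds and there is a Fr\'echet compactum $X$ with $t(X_\delta)=\mathfrak c=\kappa$.
\end{corollary}
\begin{proof}
Add an eventually different sequence of length $\kappa$ as in Theorem \ref{thm:main}. That poset has size $\kappa$ and is $\omega_2$-cc, so $\kappa^{<\kappa}=\kappa$ still holds. Now force $\mathsf{MA}$ and $\mathfrak c=\kappa$ with a ccc poset, and apply Theorem \ref{thm:ma}.
\end{proof}

\begin{remark}
Enumerating the levels of a Kurepa tree turns its branches into eventually different functions. So Theorem \ref{thm:ma} applies in every ccc extension of the constructible universe that satisfies $\mathsf{MA}$ and $\mathfrak c=\omega_2$.
\end{remark}

\section{$\mathsf{PFA}$ and Chang's Conjecture}
To fit the example into a model of $\mathsf{PFA}$, we arrange that one function dominates all canonical functions on clubs. This is a familiar way of making Chang's Conjecture fail (see, for instance, \cite{VV}). Its compatibility with $\mathsf{PFA}$ is probably folklore, and we include the argument.

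Let $S\subseteq[\kappa]^\omega$ be stationary. A poset is \emph{$S$-proper} if it satisfies the definition of properness for those countable models $M$ with $M\cap\kappa\in S$.

\begin{fact}[{\cite[Chapter III]{Sh}}]\label{fact:sproper}
Countable support iterations of $S$-proper posets are $S$-proper. Such posets preserve $\omega_1$ and the stationarity of $S$.
\end{fact}

\begin{theorem}\label{thm:pfa}
If there is a supercompact cardinal, then in some forcing extension $\mathsf{PFA}$ holds and there is a Fr\'echet nearly Corson compactum $X$ with $t(X_\delta)=\omega_2$.
\end{theorem}
\begin{proof}
Since $\mathsf{PFA}$ implies $\mathsf{MA}$ and $\mathfrak c=\omega_2$, by Theorem \ref{thm:ma} it suffices to force $\mathsf{PFA}$ together with an eventually different sequence of length $\omega_2$.

Let $\kappa$ be supercompact, and add $f:\omega_1\to\omega_1$ by countable initial segments. In $V[f]$, $\kappa$ is still supercompact. Call a countable set of ordinals $a$ \emph{short} if $a\cap\omega_1\in\omega_1$ and $\ot(a)<f(a\cap\omega_1)$. The set $S$ of short members of $[\kappa]^\omega$ is stationary in $V[f]$. Indeed, let $N$ be a countable elementary submodel containing a given condition and a name for a function $[\kappa]^{<\omega}\to\kappa$. An $N$-generic descending sequence of conditions defines $f$ only below $N\cap\omega_1$, so we can go on to set $f(N\cap\omega_1)>\ot(N\cap\kappa)$. The resulting condition forces that $N\cap\kappa$ is short and closed under the function.

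For $\omega_1\le\alpha<\kappa$, let $\mathbb C_\alpha$ be the poset of continuous increasing chains $\langle a_\xi:\xi\le\zeta\rangle$, $\zeta<\omega_1$, of short subsets of $\alpha$, ordered by end-extension. In any extension where $S$ remains stationary, every element of $\alpha$ can be put into the chain. Moreover, $\mathbb C_\alpha$ is $S$-proper there. For if $M\cap\kappa\in S$, then $M\cap\alpha$ is short, and can be placed on top of the union of an $M$-generic descending sequence of conditions.

Working in $V[f]$, fix a Laver function $\ell$ and form a countable support iteration $\mathbb P$ of length $\kappa$. At successor stages $\alpha>\omega_1$, use $\mathbb C_\alpha$. At limit stages $\alpha$, use $\ell(\alpha)$ if it names a proper poset. All other stages are trivial. By Fact \ref{fact:sproper}, $\mathbb P$ preserves $\omega_1$. It is $\kappa$-cc and makes $\kappa=\omega_2$.

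Baumgartner's proof of the consistency of $\mathsf{PFA}$ \cite[Chapter 31]{J} shows that $\mathsf{PFA}$ holds in the extension. What that proof needs is that each name for a proper poset is the iterand at stage $\kappa$ of the image of $\mathbb P$ under a suitable supercompactness embedding, and this is unaffected by our successor stages.

Work in the extension, and let $\alpha,\beta$ range over the successor ordinals between $\omega_1$ and $\omega_2$. Let $\langle a^\alpha_\xi:\xi<\omega_1\rangle$ be the generic chain with union $\alpha$, and put $h_\alpha(\xi)=\ot(a^\alpha_\xi)$. Then $h_\alpha<f$ on a club. If $\alpha<\beta$, then on a club $E_{\alpha\beta}$ we have $a^\alpha_\xi=a^\beta_\xi\cap\alpha$ and $\alpha\in a^\beta_\xi$, and so $h_\alpha(\xi)<h_\beta(\xi)$. By diagonal intersection, choose a club $D_\beta$ on which $h_\beta<f$ and such that $D_\beta\setminus E_{\alpha\beta}$ is countable for all $\alpha<\beta$.

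For $j<\omega_1$, fix an injection $\pi_j$ of the countable set $\{(\xi,\eta):\xi\le j,\ \eta<f(\xi)\}$ into $\omega$. For $j\ge\min D_\beta$, put
$$u_\beta(j)=\pi_j(\xi,h_\beta(\xi)),\qquad\text{where }\xi=\max(D_\beta\cap(j+1)),$$
and put $u_\beta(j)=0$ for smaller $j$. If $\alpha<\beta$ and $j$ is large enough, then this $\xi$ lies in $E_{\alpha\beta}$. The pairs coded by $u_\alpha(j)$ and $u_\beta(j)$ then differ in the first or in the second coordinate. So the $u_\beta$ are eventually different.
\end{proof}

\emph{Chang's Conjecture} is the statement that for every $g:[\omega_2]^{<\omega}\to\omega_1$ there is an uncountable $T\subseteq\omega_2$ such that $g$ is bounded on $[T]^{<\omega}$. It follows from $\mathsf{MM}$ \cite{FMS}. It is preserved by ccc forcing, because every such $g$ in a ccc extension lies below one from the ground model. The second half of the next proof uses an argument of Todorcevic \cite{T}.

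\begin{theorem}\label{thm:cc}
Chang's Conjecture holds if and only if, in every ccc extension, every nearly Corson compactum $X$ has $t(X_\delta)\le\omega_1$.
\end{theorem}
\begin{proof}
For the forward direction, it is enough to derive the bound from Chang's Conjecture. Let $R$ witness that $X$ is nearly Corson. Suppose that $p\in\overline A^\delta$, but $p\notin\overline B^\delta$ for all $B\subseteq A$ with $|B|\le\omega_1$. Then $p\notin A$ and $\{p\}$ is not a $G_\delta$ set, so $p\in R$.

Embed $R$ as a set of countably supported points of $\mathbb R^\Gamma$, translated so that $p=0$, and extend each coordinate function continuously to $X$. The locally compact metrizable space $X\setminus R$ is a disjoint union of open $\sigma$-compact sets $O_i$. Let $\{U_\lambda:\lambda\in\Lambda\}$ list the cozero sets of the extended coordinates together with the $O_i$. These sets are open and $\sigma$-compact, their union is $X\setminus\{p\}$, and each point of $R$ lies in $U_\lambda$ for only countably many $\lambda$.

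Say that $W\subseteq\Lambda$ \emph{covers} $B$ if $B\subseteq\bigcup_{\lambda\in W}U_\lambda$. Our assumption means that no countable set covers $A$, while each subset of $A$ of size $\omega_1$ has a countable cover. Call $B\subseteq A$ \emph{thin} if $|B|=\omega_1$ and $B$ meets each $O_i$ in at most one point. For each countable $W\subseteq\Lambda$, we can recursively choose a thin set $B_W\subseteq A\setminus\bigcup_{\lambda\in W}U_\lambda$.

\begin{claim}
Some thin set has $\omega_2$ pairwise disjoint countable covers.
\end{claim}
Suppose not. For each countable $W$, let $G_W$ be the union of a maximal disjoint family of countable covers of $B_W$. Then $|G_W|\le\omega_1$, and $G_W$ meets every countable cover of $B_W$. By bookkeeping, build an increasing sequence $\langle W_\xi:\xi<\omega_1\rangle$ of countable sets whose union $G$ contains every $G_{W_\xi}$. Let $Y$ be a countable cover of $\bigcup_{\xi<\omega_1}B_{W_\xi}$, and choose $\xi$ with $Y\cap G\subseteq W_\xi$. Then $Y\setminus G$ covers $B_{W_\xi}$ and misses $G_{W_\xi}$, a contradiction.

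\medskip
So let $B=\{b_j:j<\omega_1\}$ be thin, with pairwise disjoint countable covers $Y_\alpha$, $\alpha<\omega_2$. For each $\alpha$, cover $B$ by compact sets $H_{\alpha,n}$, $n<\omega$, each contained in some $U_\lambda$ with $\lambda\in Y_\alpha$. For a finite nonempty $F\subseteq\omega_2$, there are countably many sets of the form $B\cap\bigcap_{\alpha\in F}H_{\alpha,n_\alpha}$. Let $g(F)<\omega_1$ exceed the indices of all points lying in those of them which are finite.

Take an uncountable $T$ and $j<\omega_1$ such that $g<j$ on the nonempty finite subsets of $T$. For $\alpha\in T$, choose $n_\alpha$ with $b_j\in H_{\alpha,n_\alpha}$. Every finite intersection of these compact sets contains $b_j$, and hence contains infinitely many points of $B$. Since $B$ is thin, it has no accumulation points outside $R$, so each such intersection meets $R$. By compactness, some point of $R$ lies in $H_{\alpha,n_\alpha}$ for all $\alpha\in T$. It lies in $U_\lambda$ for uncountably many $\lambda$, a contradiction.

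\medskip
For the converse, let $g$ witness the failure of Chang's Conjecture. For $\beta<\omega_2$, fix an injection $e_\beta:\beta\to\omega_1$, and let $C_\beta$ be the club of those $\xi<\omega_1$ such that $g(F)<\xi$ for all finite $F\subseteq e_\beta^{-1}[\xi]$. For $\alpha<\beta$, let $\rho(\alpha,\beta)=\rho(\beta,\alpha)$ be the least member of $C_\beta$ above $e_\beta(\alpha)$.

\begin{claim}\label{claim:rho}
Let $a_\xi$, $\xi<\omega_1$, be pairwise disjoint subsets of $\omega_2$ of the same finite size $r$, and let $\nu<\omega_1$. There are $\xi\ne\eta$ such that $\rho(\alpha,\beta)>\nu$ for all $\alpha\in a_\xi$ and $\beta\in a_\eta$.
\end{claim}
Suppose not, and fix a uniform ultrafilter $\mathcal U$ on $\omega_1$. For each $\xi$ there are $\alpha_\xi\in a_\xi$ and $i<r$ such that $\rho(\alpha_\xi,a_\eta(i))\le\nu$ for $\mathcal U$-almost all $\eta$. Only countably many $\beta<\alpha_\xi$ have $\rho(\beta,\alpha_\xi)\le\nu$, so also $\alpha_\xi<a_\eta(i)$ for almost all $\eta$. Let $T$ be an uncountable set of the $\alpha_\xi$ with the same $i$. For each finite nonempty $F\subseteq T$ there is then $\beta>\max F$ with $\rho(\alpha,\beta)\le\nu$ for all $\alpha\in F$. By the definition of $\rho$, this gives $g(F)<\nu$. So $g$ is bounded on $[T]^{<\omega}$, a contradiction.

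\medskip
Force with finite partial functions $q$ from $\omega_2\times\omega_1$ to $\omega$ such that $q(\alpha,j)\neq q(\beta,j)$ whenever both are defined, $\alpha\ne\beta$ and $j\ge\rho(\alpha,\beta)$. Given uncountably many conditions, we may assume that the two projections of their domains form $\Delta$-systems with roots $a\subseteq\omega_2$ and $b\subseteq\omega_1$, and that the conditions have the same restriction to $a\times b$. By Claim \ref{claim:rho}, there are two of them such that $\rho$ exceeds every element of $b$ on pairs taken from their respective first projections outside $a$. The union of these two is a condition. So the poset is ccc, and it adds an eventually different sequence of length $\omega_2$.

An iteration of the posets of Lemma \ref{lem:step} refines this sequence to a fiberwise almost disjoint one. A further finite support iteration of Hechler forcing of length $\omega_2$ makes $\mathfrak d=\omega_2$. Theorem \ref{thm:space} applies in the resulting ccc extension.
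\end{proof}

\begin{corollary}
The statement that every nearly Corson compactum has $G_\delta$-tightness at most $\omega_1$ follows from $\mathsf{MM}$. Relative to a supercompact cardinal, it is independent of $\mathsf{PFA}$.
\end{corollary}

\begin{remark}
We do not know whether $\mathsf{MM}$ implies $t(X_\delta)\le\omega_1$ for all countably tight compacta, or even for all Fr\'echet compacta.
\end{remark}

\section{Sequential spaces in random extensions}
Usuba's $\mathsf{ZFC}$ example shows that the bound $t(X_\delta)\le\mathfrak c$ fails for countably tight spaces in general. We now show that it can hold for all sequential spaces, and hence for all Fr\'echet spaces. The proof replaces the ultrafilter in the strongly compact bound of \cite{DJSSW} by a measure, in the spirit of Nyikos's work on normal Moore spaces \cite{N}. We use Solovay's extension theorem in the following form.

\begin{fact}[\cite{So}; see also \cite{F}]\label{fact:measure}
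Let $\mathcal U$ be a countably complete ultrafilter on a set $Z$. In any extension by a measure algebra, there is a countably additive probability measure defined on all subsets of $Z$ which gives measure one to every member of $\mathcal U$.
\end{fact}

\begin{theorem}
Let $\kappa$ be strongly compact. After adding $\kappa$ random reals, every sequential space $X$ satisfies $t(X_\delta)\le\mathfrak c$.
\end{theorem}
\begin{proof}
In the extension $\mathfrak c=\kappa$. Suppose that $p\in X$ and $A\subseteq X$, and that $p\notin\overline B^\delta$ for every $B\subseteq A$ of size less than $\kappa$. We show that $p\notin\overline A^\delta$. We may identify $A$ with a cardinal $\lambda\ge\kappa$.

Let $Z$ be the set $[\lambda]^{<\kappa}$ of the ground model. Applying Fact \ref{fact:measure} to a fine $\kappa$-complete ultrafilter on $Z$, we get a measure $\mu$ on all subsets of $Z$ such that each $a\in A$ belongs to $\mu$-almost every $B\in Z$. For $B\in Z$, choose a decreasing sequence of open neighborhoods $U^B_n$ of $p$ whose intersection misses $B$. Define
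$$U_n=\bigl\{x\in X:\mu\{B\in Z:x\in U_n^B\}>1/2\bigr\}.$$
Clearly $p\in U_n$. If a sequence $\langle x_k:k<\omega\rangle$ converges to $x\in U_n$, then by Fatou's lemma
$$\liminf_k\mu\{B:x_k\in U^B_n\}\ge\mu\{B:x\in U^B_n\}>1/2,$$
so all but finitely many $x_k$ lie in $U_n$. As $X$ is sequential, $U_n$ is open.

For $a\in A$, the sets $\{B:a\in U_n^B\}$ decrease to a null set, so $a\notin U_n$ for large $n$. Thus $\bigcap_nU_n$ is a $G_\delta$ set containing $p$ and missing $A$.
\end{proof}

\end{document}
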